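\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=18mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\delta}
\newcommand{\vv}{\varepsilon}
\newcommand{\rd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Lip}{\operatorname{Lip}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Pathwise contraction of modified Euler schemes]{Pathwise contraction of modified Euler schemes for SDEs with arbitrary diffusivity and applications}
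\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tamed and projected Euler schemes for an SDE with additive noise whose drift may grow super-linearly and is dissipative only outside a ball. Bao and Hao proved that these schemes contract the $L^2$-Wasserstein distance when the diffusivity is high. Under the same conditions on the drift, and for every non-zero diffusivity, we realise the scheme from all starting points on one probability space in such a way that
$|X^x_{n\dd}-X^y_{n\dd}|\le C\e^{-\lambda n\dd}|x-y|$
for all $x,y,n$ and every sample point, uniformly in the small step size $\dd$. The realisation is also a Lipschitz function of Gaussian noise, with exponentially fading memory. The rate $\lambda$ can be any number below both the $L^1$-Wasserstein rate and the dissipativity constant at infinity, and neither restriction can be removed. The result is false for drifts that are only dissipative at large distances. As applications we obtain contraction in all Wasserstein distances, a contracting version of the flow of the SDE, and Gaussian isoperimetry for whole trajectories.
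\end{abstract}

\maketitle

\section{Background, main results and applications}

\subsection{Background}
When the drift of an SDE with additive noise is globally dissipative, solutions driven by the same Brownian motion approach each other exponentially fast. This happens for all starting points at once and for every realisation of the noise. Wasserstein contraction and functional inequalities on path space \cite{DGW} follow from such pathwise estimates. Without global dissipativity, these consequences have been recovered one at a time. Eberle \cite{Eb} proved $L^1$-Wasserstein contraction for drifts that are dissipative at large distances. Monmarch\'e \cite{M1} proved $L^p$-Wasserstein contraction, $p<\infty$, for drifts that are dissipative outside a ball, provided the diffusivity is high. In \cite{M2} he gave sharper criteria for the synchronous coupling, and showed that as $p\to\infty$ this coupling yields nothing better than the global dissipativity constant. Very recently, Lu \cite{Lu} obtained dimension-free $L^p$-Wasserstein contraction for $1\le p\le\infty$ and at every temperature, for gradient diffusions with semiconvex potentials that are dissipative at large distances.

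For numerical schemes, $L^1$-Wasserstein contraction was established in \cite{EM} for the Euler scheme and in \cite{BMW} for the tamed Euler scheme. Liu, Majka and Monmarch\'e \cite{LMM} proved $L^2$-Wasserstein contraction of the Euler scheme for Lipschitz drifts at high diffusivity. Bao and Hao \cite{BH} extended this to the tamed and projected schemes with super-linear drifts, again at high diffusivity.

A Wasserstein bound compares two starting points at one time, through a coupling that may depend on the points and on the time. It does not say that whole trajectories can be kept close, and still less that this can be done for all starting points together. We show that both can be done, with a deterministic bound, under the conditions on the drift in \cite{BH} and at every noise level. In other words, after a measure-preserving change of the noise, the scheme behaves as if its drift were globally dissipative. We are not aware of an earlier result of this kind for non-convex drifts, even for the SDE.

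\subsection{Pathwise contraction}
Consider the SDE
\begin{equation}\label{sde}
\rd X_t=b(X_t)\,\rd t+\sigma\,\rd W_t
\end{equation}
on $\R^d$, where $\sigma\in\R\setminus\{0\}$ and $W$ is a standard Brownian motion. We assume that
\begin{itemize}
\item[$({\bf A}_1)$] there are $L_0>0$ and $\ell_0\ge0$ such that, for all $x,y\in\R^d$,
\[|b(x)-b(y)|\le L_0(1+|x|^{\ell_0}+|y|^{\ell_0})|x-y|.\]
\end{itemize}
Write $B_r$ for the closed ball of radius $r$ centred at the origin, with $B_\infty=\R^d$. For $\dd\in(0,1)$, the modified Euler scheme is
\begin{equation}\label{sch}
X_{(n+1)\dd}=T(X_{n\dd})+\sigma(W_{(n+1)\dd}-W_{n\dd}),\qquad
T(x):=\pi^{(\dd)}(x)+\dd\, b^{(\dd)}(\pi^{(\dd)}(x)),
\end{equation}
where $\pi^{(\dd)}$ is the nearest-point projection onto a ball $B_{R_\dd}$. Fix $\gamma\in(0,1/2)$. The tamed (TEM) and projected (PEM) schemes are given by
\begin{align*}
\text{TEM:}&\quad R_\dd=\infty,\quad b^{(\dd)}(x)=\frac{b(x)}{1+\dd^\gamma|x|^{\ell_0}};&
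\text{PEM:}&\quad R_\dd=(\dd^{-\gamma}-1)^{1/\ell_0},\quad b^{(\dd)}=b.
\end{align*}
If $\ell_0=0$, we take $R_\dd=\infty$ in the PEM scheme, which is then the Euler--Maruyama (EM) scheme. The following conditions, like $({\bf A}_1)$, are those of \cite[Theorem 1.1]{BH}. For the TEM scheme we assume that
\begin{itemize}
\item[$({\bf A}_2)$] there is $L_1>0$ such that, for all $x,y\in\R^d$,
\[\big||y|^{\ell_0}b(x)-|x|^{\ell_0}b(y)\big|\le L_1(1+|x|^{\ell_0})(1+|y|^{\ell_0})|x-y|;\]
\item[$({\bf A}_3)$] there are $L_2,L_3,L_4>0$ and $R^*\ge0$ such that, whenever $|x|\vee|y|>R^*$,
\begin{align*}
\<x-y,b(x)-b(y)\>&\le-L_2(1+|x|^{\ell_0}+|y|^{\ell_0})|x-y|^2,\\
\<x-y,|y|^{\ell_0}b(x)-|x|^{\ell_0}b(y)\>&\le\big(L_3(1+|x|^{\ell_0}+|y|^{\ell_0})-L_4|x|^{\ell_0}|y|^{\ell_0}\big)|x-y|^2.
\end{align*}
\end{itemize}
For the PEM scheme we assume that
\begin{itemize}
\item[$({\bf A}_4)$] there are $L_5,R_*>0$ such that $\<x-y,b(x)-b(y)\>\le-L_5|x-y|^2$ whenever $|x|\vee|y|>R_*$.
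\end{itemize}

Let $\mu P^{(\dd)}_{n\dd}$ be the law of $X_{n\dd}$ when $X_0$ has law $\mu$, and let $\W_p$ be the $L^p$-Wasserstein distance. Two numbers govern the rate. The \emph{$L^1$-Wasserstein rate} $\lambda_\star$ is the supremum of those $\lambda$ for which there is a constant $C$ such that, for all small $\dd$,
\[
\W_1\big(\delta_xP^{(\dd)}_{n\dd},\delta_yP^{(\dd)}_{n\dd}\big)\le C\e^{-\lambda n\dd}|x-y|,\qquad x,y\in\R^d,\ n\ge0.
\]
The \emph{dissipativity constant at infinity} $K_\star$ is the supremum of those $K$ for which there is $R\ge1$ such that, for all small $\dd$,
\begin{equation}\label{diss}
\<x-y,b^{(\dd)}(x)-b^{(\dd)}(y)\>\le-K|x-y|^2,\qquad x,y\in B_{R_\dd},\ |x|\vee|y|>R.
\end{equation}

\begin{theorem}\label{main}
Assume $({\bf A}_1)$--$({\bf A}_3)$ for the TEM scheme, or $({\bf A}_1)$ and $({\bf A}_4)$ for the PEM scheme. Let $\sigma\ne0$ be arbitrary. Then $\lambda_\star\wedge K_\star>0$, and for every $\lambda\in(0,\lambda_\star\wedge K_\star)$ there are $C_0,t_0,\dd_0>0$ such that the following holds. For each $\dd\in(0,\dd_0]$ there are maps $\Psi_n:\R^d\times(\R^d)^{\mathbb N}\to\R^d$, $n\ge0$, with three properties.
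\begin{enumerate}
\item[(a)] If $Z=(Z_k)_{k\ge0}$ are independent standard Gaussian vectors, then for each $x$ the sequence $(\Psi_n(x,Z))_{n\ge0}$ has the law of the scheme started at $x$.
\item[(b)] For all $n,x,y,z,z'$,
\[
|\Psi_n(x,z)-\Psi_n(y,z')|\le C_0\e^{-\lambda n\dd}|x-y|+C_0\Big(\sum_{k\ge0}\e^{-2\lambda|n-k|\dd}|z_k-z'_k|^2\Big)^{1/2}.
\]
\item[(c)] $\Psi_n(x,z)$ does not depend on the $z_k$ with $k\dd>n\dd+t_0$.
\end{enumerate}
In particular, the versions $X^x_{n\dd}:=\Psi_n(x,Z)$ satisfy, at every sample point,
\begin{equation}\label{sure}
|X^x_{n\dd}-X^y_{n\dd}|\le C_0\e^{-\lambda n\dd}|x-y|\qquad\text{for all }x,y\in\R^d\text{ and }n\ge0.
\end{equation}
\end{theorem}

\begin{remark}
Since \eqref{sure} implies $L^1$-Wasserstein contraction, no rate above $\lambda_\star$ is possible. For the TEM scheme with $\ell_0>0$ we have $K_\star=\infty$ (Lemma \ref{ver}), so the supremum of the pathwise rates is exactly $\lambda_\star$. In general, if \eqref{diss} holds and $L$ is a Lipschitz constant of the $b^{(\dd)}$ on $B_R$, then
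\begin{equation}\label{rate}
\lambda_\star\ge K\Big(1+\frac{2(L+K)R^2}{\sigma^2}\,\e^{1+LR^2/\sigma^2}\Big)^{-1}.
\end{equation}
This bound does not involve $d$, and it tends to $K$ as $|\sigma|\to\infty$. The rate in \cite{BH} is at most $\lambda_\star$, because $\W_1\le\W_2$, and it never exceeds $K/8$ for the value of $K$ used there.
\end{remark}

One may ask whether the restriction $\lambda\le K_\star$ is needed, and whether dissipativity at large distances would be enough, as it is in \cite{Eb,Lu}. One family of examples settles both questions.

\begin{theorem}\label{sharp}
Let $d=1$ and $b(x)=-x+\alpha\sin x$ with $\alpha>0$, and consider the EM scheme. Then $\lambda_\star>0$ for every $\sigma\ne0$, and $\liminf_{|\sigma|\to\infty}\lambda_\star\ge1$.

On the other hand, fix $\sigma\ne0$ and $\dd\in(0,1)$. Let $(c_n)$ be finite constants such that any two trajectories can be coupled with $|X^x_{n\dd}-X^y_{n\dd}|\le c_n|x-y|$ for all $n$, almost surely. Then
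\[c_n\ge(1+(\alpha-1)\dd)^n,\qquad n\ge1.\]
\end{theorem}

For $\alpha\ge1$ this drift is dissipative at large distances, but there is no pathwise contraction at any noise level, even for pairs of trajectories. Thus Theorem \ref{main} is not a consequence of Wasserstein contraction alone. For $\alpha<1$, Theorem \ref{main} applies with $K_\star=1-\alpha$, and no larger rate is possible, although $\lambda_\star>K_\star$ when $|\sigma|$ is large.

\begin{remark}
The constants $C_0,t_0,\dd_0$ produced by our proof depend on $d$, whereas the prefactors in \cite{BH,Lu} are bounded independently of $d$. We do not know whether $C_0$ can be taken dimension-free, and we make no claim about the endpoint $\lambda=\lambda_\star\wedge K_\star$.
\end{remark}

\subsection{Application I: Wasserstein contraction and the flow of the SDE}
The case $p=2$ of the next statement is the estimate of \cite[Theorem 1.1]{BH}, without the lower bound on $|\sigma|$.

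\begin{corollary}\label{cor1}
In the setting of Theorem \ref{main}, for all $p\in[1,\infty]$, $\dd\le\dd_0$, $n\ge0$ and all probability measures $\mu,\nu$,
\[\W_p\big(\mu P^{(\dd)}_{n\dd},\nu P^{(\dd)}_{n\dd}\big)\le C_0\e^{-\lambda n\dd}\,\W_p(\mu,\nu).\]
Moreover, assume $({\bf A}_1)$ and $({\bf A}_4)$, and take $C_0,\lambda$ as for the PEM scheme. Then there is a continuous random field $(X^x_t)_{t\ge0,\,x\in\R^d}$ such that each $X^x$ has the law of the solution of \eqref{sde} started at $x$, and almost surely $|X^x_t-X^y_t|\le C_0\e^{-\lambda t}|x-y|$ for all $t,x,y$.
\end{corollary}

The table compares these results with earlier ones.

\begin{center}
\begin{tabular}{llll}
\toprule
Source&Process&Diffusivity&Contraction\\
\midrule
\cite{M1}&SDE&high&$\W_p$, $p<\infty$\\
\cite{LMM}&EM&high&$\W_2$\\
\cite{BH}&TEM, PEM&high&$\W_2$\\
\cite{BMW}&TEM&any&$\W_1$\\
\cite{Lu}&gradient SDE&any&$\W_p$, $p\le\infty$\\
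\midrule
This paper&EM, TEM, PEM, SDE&any&pathwise, all starting points at once\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Application II: isoperimetry for trajectories}
Equip $(\R^d)^n$ with the norm $\|x\|_\dd=(\dd\sum_k|x_k|^2)^{1/2}$, and let $\Phi$ be the standard normal distribution function.

\begin{corollary}\label{cor2}
In the setting of Theorem \ref{main}, put $C_*=C_0(1+1/\lambda)^{1/2}$. For all $x$, $n$ and $\dd\le\dd_0$, the law $\mathsf P$ of $(X^x_\dd,\dots,X^x_{n\dd})$ is the image of a finite-dimensional standard Gaussian measure under a map that is $C_*$-Lipschitz into $\|\cdot\|_\dd$. Consequently, for every Borel set $A$ with open $t$-neighbourhood $A_t$ in this norm, and every $f\in C_b^1$,
\[
\mathsf P(A_t)\ge\Phi\big(\Phi^{-1}(\mathsf P(A))+t/C_*\big),\qquad
\operatorname{Ent}_{\mathsf P}(f^2)\le\frac{2C_*^2}{\dd}\int\sum_{k=1}^n|\nabla_kf|^2\,\rd\mathsf P.
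\]
\end{corollary}

The paper is arranged as follows. Section \ref{s2} states a general criterion, reduces it to two propositions, and deduces Theorem \ref{main}. The two propositions are proved in Sections \ref{s3} and \ref{s4}. Section \ref{s5} contains the proofs of Theorem \ref{sharp} and of the corollaries.

\section{Criteria on pathwise contraction and proof of Theorem \ref{main}}\label{s2}

We work with the scheme \eqref{sch}, where $R_\dd\in(0,\infty]$ tends to infinity as $\dd\to0$. We assume that
\begin{itemize}
\item[$({\bf H}_1)$] on each ball of finite radius the $b^{(\dd)}$ are bounded and Lipschitz, uniformly in $\dd$; moreover, there are $K_0>0$ and $\theta\in[0,1/2)$ such that $b^{(\dd)}$ is $K_0\dd^{-\theta}$-Lipschitz on $B_{R_\dd}$;
\item[$({\bf H}_2)$] there are $K>0$ and $R\ge1$ such that \eqref{diss} holds for all small $\dd$.
\end{itemize}
Throughout, $L$ is a Lipschitz constant of the $b^{(\dd)}$ on $B_R$, and we take $\sigma>0$ without loss of generality. We write $\cN$ for the standard Gaussian measure on any Euclidean space. Constants $C$ may change from line to line and never depend on $\dd$.

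\begin{theorem}\label{gen}
Under $({\bf H}_1)$ and $({\bf H}_2)$, the bound \eqref{rate} holds, and so do the conclusions of Theorem \ref{main} for every $\lambda\in(0,\lambda_\star\wedge K)$.
\end{theorem}

We begin with three lemmas. The first is essentially the verification carried out in \cite[Section 2]{BH}.

\begin{lemma}\label{ver}
Under the assumptions of Theorem \ref{main}, both schemes satisfy $({\bf H}_1)$ and $({\bf H}_2)$. For the TEM scheme with $\ell_0>0$, we have $K_\star=\infty$.
\end{lemma}

\begin{proof}
For the PEM scheme, $b$ is $3L_0\dd^{-\gamma}$-Lipschitz on $B_{R_\dd}$, and $({\bf H}_2)$ follows from $({\bf A}_4)$. For the TEM scheme put $a=|x|^{\ell_0}$, $c=|y|^{\ell_0}$, $\tau=\dd^\gamma$ and $s=a+c+\tau ac$. Then
\[b^{(\dd)}(x)-b^{(\dd)}(y)=\frac{b(x)-b(y)+\tau(c\,b(x)-a\,b(y))}{1+\tau s}.\]
By $({\bf A}_1)$ and $({\bf A}_2)$, the norm of this vector is at most $(L_0+L_1)\frac{1+s}{1+\tau s}|x-y|$. Since $\frac{1+s}{1+\tau s}\le(1+s)\wedge\tau^{-1}$, we get $({\bf H}_1)$.

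If $|x|\vee|y|>R\ge R^*\vee1$ and $\tau L_3\le L_2/2$, then by $({\bf A}_3)$ its inner product with $x-y$ is at most $-((L_2/2)\wedge L_4)\frac{1+s}{1+\tau s}|x-y|^2$. The fraction increases with $s$, and $s\ge R^{\ell_0}$. Hence \eqref{diss} holds for small $\dd$ with any $K<((L_2/2)\wedge L_4)(1+R^{\ell_0})$.
\end{proof}

\begin{lemma}\label{one}
Assume $({\bf H}_1)$ and $({\bf H}_2)$, and let $\vv>0$. Put $\kappa(x)=L$ for $|x|\le R$ and $\kappa(x)=-K$ for $|x|>R$. For small $\dd$ and all $x,y$,
\[
|T(x)-T(y)|^2+\tfrac14|T(x)-T(y)-(x-y)|^2\le\big(1+2(\kappa(x)+\vv)\dd\big)|x-y|^2.
\]
\end{lemma}

\begin{proof}
Let $D=x-y$ and $p=\pi^{(\dd)}(x)-\pi^{(\dd)}(y)$, and write $T(x)-T(y)=p+\dd v$. Once $R_\dd>R$, we have $\<p,v\>\le\kappa(x)|p|^2$ and $|v|\le K_0\dd^{-\theta}|p|$. The left side is therefore at most
\[
\big(1+2\kappa(x)\dd+\tfrac32K_0^2\dd^{2-2\theta}\big)|p|^2+\tfrac12|D-p|^2\le\big(1+2(\kappa(x)+\vv)\dd\big)\big(|p|^2+|D-p|^2\big)
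\]
for small $\dd$. As $\pi^{(\dd)}$ is the projection onto a convex set, $\<p,D-p\>\ge0$. Thus $|p|^2+|D-p|^2\le|D|^2$.
\end{proof}

The next lemma is a version of the reflection coupling estimates in \cite{Eb,EM,BMW} that also covers the projected scheme.

\begin{lemma}\label{w1}
Let $L,K,D>0$. Suppose that for small $\dd$ the map $T$ is $(1+L\dd)$-Lipschitz, and that $|T(x)-T(y)|\le(1-K\dd)|x-y|$ whenever $|x-y|>D$. Then
\[\lambda_\star\ge K/C_1,\qquad\text{where }\ C_1=1+\frac{(L+K)D^2}{2\sigma^2}\exp\Big(1+\frac{LD^2}{4\sigma^2}\Big).\]
\end{lemma}

\begin{proof}
Put $\Theta=2\Phi-1$ and $c=2\sigma^2/D^2$, and define $s,a>0$ by $2\sigma^2/s^2=L+2c$ and $ac\,\Theta'(D/s)=(L+K)s$. The function $\psi(r)=r+a\Theta(r/s)$ satisfies $r\le\psi(r)\le C_1r$ for $r\ge0$.

Let $r=|x-y|$ and $r'=|T(x)-T(y)|$. Couple Brownian motions started at $T(x)$ and $T(y)$ by reflection until they meet, and run them for time $\dd$. Their final distance $\varrho$ is the value at time $\dd$ of a real Brownian motion with variance parameter $4\sigma^2$, started at $r'$ and absorbed at $0$. Since $\psi$ is odd, absorption does not change the expectation of $\psi$. Hence
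\[\E\psi(\varrho)=r'+a\Theta\big(r'/\sqrt{s^2+4\sigma^2\dd}\big).\]
If $r>D$, this is at most $\psi(r)-K\dd r$. For small $\dd$ we have $(1+L\dd)(1+4\sigma^2\dd/s^2)^{-1/2}\le1-c\dd$. So for $r\le D$, by concavity of $\Theta$ on $[0,\infty)$,
\[\E\psi(\varrho)\le\psi(r)+L\dd r-ac\dd\,\frac rs\,\Theta'(D/s)=\psi(r)-K\dd r.\]
In both cases $\E\psi(\varrho)\le(1-K\dd/C_1)\psi(r)$, and iteration gives the claim.
\end{proof}

Theorem \ref{gen} rests on two propositions. The first makes the scheme contract over a unit of time, at the cost of a log-Lipschitz weight on the noise.

\begin{proposition}\label{pA}
Assume $({\bf H}_1)$ and $({\bf H}_2)$, and let $0<K'<K$. There is $A\ge1$ such that the following holds for small $\dd$. With $N=\lceil1/\dd\rceil$ and $\cE=(\R^d)^N$, there are maps $F_0,\dots,F_N:\R^d\times\cE\to\R^d$ and $h:\R^d\times\cE\to\R$, with $F_0(y,z)=y$, such that:
\begin{enumerate}
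\item[(i)] $\e^{-h(y,z)}\cN(\rd z)$ is a probability measure, under which $(F_n(y,\cdot))_{n\le N}$ has the law of the first $N$ steps of the scheme started at $y$;
\item[(ii)] $h$ and all the $F_n$ are $A$-Lipschitz in each of the two variables;
\item[(iii)] $|F_N(y,z)-F_N(y',z)|\le\e^{-K'}|y-y'|$ for all $y,y',z$.
\end{enumerate}
\end{proposition}

The second removes the weight. Let $\cE$ be a Euclidean space, $A\ge1$ and $\rho\in(0,1)$. Consider maps $F:\R^d\times\cE\to\R^d$ and $h:\R^d\times\cE\to\R$ such that
\begin{equation}\label{sys}
\begin{split}
|F(y,w)-F(y',w')|&\le\rho|y-y'|+A|w-w'|,\\
|h(y,w)-h(y',w')|&\le A\big(|y-y'|+|w-w'|\big).
\end{split}
\end{equation}
For $x\in\R^d$ and $w\in\cE^n$, put
\begin{equation}\label{gibbs}
Y_0=x,\quad Y_{i+1}=F(Y_i,w_i),\quad H(x,w)=\sum_{i<n}h(Y_i,w_i),\quad
\nu_x(\rd w)\propto\e^{-H(x,w)}\cN(\rd w),
\end{equation}
where $\nu_x$ is normalised to be a probability measure.

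\begin{proposition}\label{pB}
Assume \eqref{sys}. Suppose that $\e^{-h(y,\cdot)}\cN$ is a probability measure for each $y$, and let $Q(y,\cdot)$ be its image under $F(y,\cdot)$. Suppose further that, for some $C_1>0$ and $r\in[\rho,1)$,
\begin{equation}\label{Qw1}
\W_1(\delta_yQ^j,\delta_{y'}Q^j)\le C_1r^j|y-y'|,\qquad y,y'\in\R^d,\ j\ge0.
\end{equation}
Then for each $s\in(r,1)$ there are $n\ge1$ and $C$, depending only on $A,\rho,C_1,r,s$, and a $C$-Lipschitz map $S:\R^d\times\cE^n\to\cE^n$, such that:
\begin{enumerate}
\item[(i)] $S(x,\cdot)$ sends $\cN$ to $\nu_x$ for every $x$;
\item[(ii)] $x\mapsto Y_n(x,S(x,z))$ is $s^n$-Lipschitz for every $z$.
\end{enumerate}
\end{proposition}

The constants here do not depend on the dimension of $\cE$. This is what makes the final result uniform in $\dd$.

\begin{proof}[Proof of Theorem \ref{gen}]
By Lemma \ref{one}, Lemma \ref{w1} applies with the constants $L+\vv$, $K-\vv$ and $D=2R$. Letting $\vv\to0$ gives \eqref{rate}.

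Choose $\lambda<\lambda'<\lambda_1<\lambda_2<\lambda_\star\wedge K$, and apply Proposition \ref{pA} with $K'=\lambda_2$. The pair $(F_N,h)$ satisfies \eqref{sys} with $\rho=\e^{-\lambda_2}$, and its kernel is $Q=P^{(\dd)}_{N\dd}$. Since $N\dd\ge1$ and $\lambda_2<\lambda_\star$, condition \eqref{Qw1} holds with $r=\rho$ and a constant independent of $\dd$. Apply Proposition \ref{pB} with $s=\e^{-\lambda_1}$. The resulting $n$ and $C$ are independent of $\dd$.

Put $M=nN$. For $z\in(\R^d)^M=\cE^n$ let $w=S(x,z)$, and define
\[\Xi_{iN+j}(x,z)=F_j\big(Y_i(x,w),w_i\big),\qquad0\le i<n,\ 0\le j\le N.\]
Under $\nu_x$, the conditional law of $w_i$ given $w_0,\dots,w_{i-1}$ is $\e^{-h(Y_i,\cdot)}\cN$. So if $z$ has law $\cN$, then $(\Xi_k(x,z))_{k\le M}$ has the law of the first $M$ steps of the scheme. All the $\Xi_k$ are $C$-Lipschitz. Since $1\le M\dd\le n(1+\dd)$, for small $\dd$ the map $\Xi_M(\cdot,z)$ has Lipschitz constant at most $\e^{-\lambda_1n}\le\e^{-\lambda'M\dd}$.

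Cut $z\in(\R^d)^{\mathbb N}$ into consecutive blocks $z^{(0)},z^{(1)},\dots$ of length $M$. Define $\Psi_0(x,z)=x$ and
\[\Psi_{JM+k}(x,z)=\Xi_k\big(\Psi_{JM}(x,z),z^{(J)}\big),\qquad J\ge0,\ 0\le k\le M.\]
Then (a) holds by the Markov property, and (c) holds with $t_0=2n$. By induction on $J$,
\[
|\Psi_{JM+k}(x,z)-\Psi_{JM+k}(y,z')|\le C\e^{-\lambda'JM\dd}|x-y|+C\sum_{I\le J}\e^{-\lambda'(J-I)M\dd}|z^{(I)}-z'^{(I)}|.
\]
As $\lambda'>\lambda$ and $1\le M\dd\le2n$, the Cauchy--Schwarz inequality yields (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{ver}, $K_\star>0$, and Theorem \ref{gen} applies with every $K\in(0,K_\star)$. In particular $\lambda_\star>0$ by \eqref{rate}.
\end{proof}

\section{A change of noise and proof of Proposition \ref{pA}}\label{s3}

We first explain the idea. In continuous time, one can add a compactly supported drift $-\nabla G$ that makes the flow contract. By It\^o's formula, the logarithm of the Girsanov density then consists of boundary terms and the time integral of a Lipschitz function. For the scheme, we imitate this classical computation with a difference quotient of $G$ along each increment.

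That device gives too little damping at steps where the noise throws the chain far out of the ball. At such a step we look at the next $m$ increments. If they differ substantially, we can add the damping and compensate for it within the window. If they are nearly equal, the chain stays outside the ball for $m$ steps, and no damping is needed.

Fix $\vv>0$ and an integer $m\ge2$ with
\begin{equation}\label{epsm}
3\vv+(L+K)/m<K-K'.
\end{equation}
For $\xi=(\xi_0,\dots,\xi_{m-1})\in(\R^d)^m$ put $\mathcal D(\xi)=\sum_j|\xi_j-\xi_0|^2$. Call $\xi$ \emph{ballistic} if $|\xi_0|>4R$ and $16\mathcal D(\xi)<|\xi_0|^2$.

\begin{lemma}\label{field}
There are $G\in C_c^\infty(\R^d)$ and a smooth map $u=(u_0,\dots,u_{m-1}):\R^d\times(\R^d)^m\to(\R^d)^m$, bounded together with each of its derivatives, such that
\begin{equation}\label{tele}
\sum_j\<u_j(a,\xi),\xi_j\>=G(a+\xi_0)-G(a).
\end{equation}
Moreover, for $U=\sum_ju_j$, the matrix $\nabla_aU(a,\xi)$ is symmetric and bounded below by $-2\vv I$. It is bounded below by $(L+K)I$ if $|a|\le R+2$ and $\xi$ is not ballistic.
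\end{lemma}

\begin{proof}
The Hessian of $g(x)=c(1+|x|^2)^{1/2}$ is at least $c(1+|x|^2)^{-3/2}I$. Choose $c$ so that it is at least $(L+K+\vv)I$ on $B_{5R+2}$. Let $\vartheta$ be smooth with values in $[0,1]$, equal to $1$ on $B_1$ and to $0$ outside $B_2$. For $G=g\,\vartheta(\cdot/\varrho)$ we have $\nabla^2G=\vartheta(\cdot/\varrho)\nabla^2g+O(1/\varrho)$ uniformly. So for large $\varrho$,
\begin{equation}\label{hess}
\nabla^2G\ge-\vv I\ \text{ on }\R^d,\qquad\nabla^2G\ge(L+K+\vv)I\ \text{ on }B_{5R+2}.
\end{equation}

Let $\zeta:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Define
\begin{align*}
\chi(\xi)&=\zeta\Big(\frac{|\xi_0|^2}{16R^2}\Big)\zeta\Big(\frac{16\mathcal D(\xi)}{|\xi_0|^2}\Big),\qquad
U(a,\xi)=\int_0^1\nabla G(a+t\xi_0)\,\rd t+\chi(\xi)\nabla G(a),\\
u_j(a,\xi)&=-\chi(\xi)\<\nabla G(a),\xi_0\>\frac{\xi_j-\xi_0}{\mathcal D(\xi)}\quad(j\ge1),\qquad u_0=U-\sum_{j\ge1}u_j.
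\end{align*}
Here $\chi=0$ when $\xi_0=0$, and $u_j=0$ for $j\ge1$ when $\chi=0$. The functions $\zeta(16\mathcal D/|\xi_0|^2)$ and $\zeta(16\mathcal D/|\xi_0|^2)\,\xi_0\otimes(\xi_j-\xi_0)/\mathcal D$ extend smoothly to $\{\xi\ne0\}$ and are homogeneous of degree zero. The first factor of $\chi$ has bounded derivatives and vanishes near $\xi=0$. Hence $u$ and each of its derivatives are bounded.

The left side of \eqref{tele} equals
\[\<U,\xi_0\>+\sum_{j\ge1}\<u_j,\xi_j-\xi_0\>=\<U,\xi_0\>-\chi\<\nabla G(a),\xi_0\>=G(a+\xi_0)-G(a).\]
Finally, $\nabla_aU=\int_0^1\nabla^2G(a+t\xi_0)\,\rd t+\chi\nabla^2G(a)$. If $\xi$ is not ballistic, then $|\xi_0|\le4R$ or $\chi(\xi)=1$. The lower bounds therefore follow from \eqref{hess}.
\end{proof}

We now define the maps $F_n$. Given $y\in\R^d$ and $z\in\cE$, put $Y_0=y$ and $w^0=w=\sigma\sqrt\dd\,z$, and let $N_0=N-m+1$. For $n=0,\dots,N-1$ do the following.
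\begin{itemize}
\item Put $a_n=T(Y_n)$.
\item If $n<N_0$, let $\xi^n=(w^n_n,\dots,w^n_{n+m-1})$, and obtain $w^{n+1}$ from $w^n$ by replacing these $m$ coordinates with $\xi^n-\dd\,u(a_n,\xi^n)$. If $n\ge N_0$, let $w^{n+1}=w^n$.
\item Put $Y_{n+1}=a_n+w^{n+1}_n$.
\end{itemize}
Set $F_n(y,z)=Y_n$. The $n$th coordinate is not changed after step $n$, so $(Y_n)$ is the scheme driven by the increments $w^N$. Each coordinate is changed at most $m$ times.

\begin{lemma}\label{escape}
Let $\dd$ be small. If $n<N_0$, $|Y_n|\le R$ and $\xi^n$ is ballistic, then $|Y_{n+j}|>R$ for $1\le j\le m$.
\end{lemma}

\begin{proof}
Let $s=|\xi^n_0|>4R$. For $j<m$ we have $|\xi^n_j-\xi^n_0|\le s/4$ and $|w^N_{n+j}-\xi^n_j|\le C\dd$. By $({\bf H}_1)$,
\[
Y_{n+j+1}=\pi^{(\dd)}(Y_{n+j})+\xi^n_0+r_j,\qquad|r_j|\le s/4+C\dd^{1-\theta}(1+|Y_{n+j}|).
\]
By induction, $|Y_{n+j}|\le R+3js/2\le2ms$ and $|r_j|\le s/2$. The threshold on $\dd$ does not depend on $s$, because $s\ge4$.

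With $e=\xi^n_0/s$ we get $\<e,Y_{n+1}\>\ge s/2-R>R$. Since $\pi^{(\dd)}(x)$ is a non-negative multiple of $x$, a second induction gives $\<e,Y_{n+j+1}\>\ge s/2>R$ for $1\le j<m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pA}]
\emph{Step 1: the law.} Fix $y$. The point $a_n$ depends only on the coordinates $w^n_0,\dots,w^n_{n-1}$, which step $n$ leaves unchanged. For small $\dd$, the map $\xi\mapsto\xi-\dd u(a,\xi)$ is a diffeomorphism with positive Jacobian, for every $a$. Apply Fubini's theorem and the change of variables formula at each step. It follows that $w^N/(\sigma\sqrt\dd)$ has law $\cN$ when $z$ has law $\e^{-h(y,z)}\cN(\rd z)$, where
\[
h(y,z)=\frac{|w^N|^2-|w|^2}{2\sigma^2\dd}-\sum_{n<N_0}\log\det\big(I-\dd\nabla_\xi u(a_n,\xi^n)\big).
\]
This proves (i).

By \eqref{tele}, for $n<N_0$,
\[|w^{n+1}|^2-|w^n|^2=-2\dd\big(G(a_n+\xi^n_0)-G(a_n)\big)+\dd^2|u(a_n,\xi^n)|^2.\]
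Since $Y_{n+1}=a_n+\xi^n_0-\dd u_0(a_n,\xi^n)$, summing over $n$ gives
\begin{equation}\label{hform}
h(y,z)=\frac{G(y)-G(Y_{N_0})}{\sigma^2}+\dd\sum_{n<N_0}V(Y_n,\xi^n).
\end{equation}
Here, with $a=T(x)$ and $u=u(a,\xi)$,
\[
V(x,\xi)=\frac{G(a)-G(x)}{\sigma^2\dd}+\frac{G(a+\xi_0-\dd u_0)-G(a+\xi_0)}{\sigma^2\dd}+\frac{|u|^2}{2\sigma^2}-\frac{\log\det(I-\dd\nabla_\xi u)}{\dd}.
\]

We claim that $V$ is Lipschitz, uniformly in small $\dd$. For the last three terms this follows from Lemmas \ref{one} and \ref{field}. For the first, let $G$ be supported in $B_\varrho$. By $({\bf H}_1)$,
\[|T(x)|\ge(1-K_0\dd^{1-\theta})|\pi^{(\dd)}(x)|-C\dd.\]
So for small $\dd$ the first term vanishes outside $B_{2\varrho}$. On $B_{3\varrho}$ it equals $\sigma^{-2}\int_0^1\<\nabla G(x+t\dd b^{(\dd)}(x)),b^{(\dd)}(x)\>\,\rd t$, which is uniformly Lipschitz by $({\bf H}_1)$.

\smallskip
\emph{Step 2: Lipschitz bounds.} Take two inputs $(y,z)$ and $(y',z')$, and write $\Delta$ for the difference of corresponding quantities. Put
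\[s_n=|\Delta Y_n|+\sum_{j\ge n}|\Delta(w^n_j-w_j)|,\qquad b_n=\sum_{n\le j<(n+m)\wedge N}|\Delta w_j|.\]
Then $|\Delta\xi^n|\le s_n+b_n$. The map $T$ is $(1+C\dd)$-Lipschitz and $u$ is Lipschitz, so
\[s_{n+1}\le(1+C\dd)s_n+|\Delta w_n|+C\dd b_n.\]
We have $N\dd\le2$, $\sum_nb_n\le m\sum_j|\Delta w_j|$ and $\sum_j|\Delta w_j|\le\sigma\sqrt{N\dd}\,|\Delta z|$. Hence
\begin{equation}\label{sn}
\max_ns_n\le C(|\Delta y|+|\Delta z|).
\end{equation}
By \eqref{hform}, $|\Delta h|$ obeys the same bound. This proves (ii).

\smallskip
\emph{Step 3: contraction.} Let $z=z'$ and $\omega=|y-y'|$. By subdividing the segment from $y$ to $y'$ and using \eqref{sn}, we may assume that $|\Delta a_n|\le1$ for all $n$. Put
\[D_n=\Delta Y_n,\qquad\hat D_n=\Delta a_n,\qquad e_n=\sum_{j\ge n}\Delta w^n_j,\qquad\tilde D_n=D_n+e_n.\]
Thus $\tilde D_0=y-y'$ and $\tilde D_N=D_N$. By \eqref{sn}, $|D_n|+|\hat D_n|\le C\omega$, and the changes made at any one step differ by at most $C\dd\omega$ between the two inputs. Only the $m-1$ preceding steps contribute to $e_n$ and $\Delta\xi^n$. So $|e_n|+|\Delta\xi^n|\le C\dd\omega$.

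For $n<N_0$ let $A_n=\int_0^1\nabla_aU(a_n-t\hat D_n,\xi^n)\,\rd t$, and for $n\ge N_0$ let $A_n=0$. Step $n$ lowers the sum of the coordinates of $w^n$ by $\dd U(a_n,\xi^n)$ if $n<N_0$, and leaves it unchanged otherwise. Therefore
\[\tilde D_{n+1}=\hat D_n+e_n-\dd A_n\hat D_n+O(\dd^2\omega).\]
Expanding the squares, we obtain
\begin{align*}
|\tilde D_{n+1}|^2-|\tilde D_n|^2
&=|\hat D_n|^2-|D_n|^2+2\<\hat D_n-D_n,e_n\>-2\dd\<\hat D_n,A_n\hat D_n\>+O(\dd^2\omega^2)\\
&\le|\hat D_n|^2-|D_n|^2+C\dd\omega|\hat D_n-D_n|-2\dd\<D_n,A_nD_n\>+C\dd^2\omega^2\\
&\le2\dd(\kappa(Y_n)+\vv)|D_n|^2-2\dd\<D_n,A_nD_n\>+C\dd^2\omega^2.
\end{align*}
The last line uses $C\dd\omega|\hat D_n-D_n|\le\frac14|\hat D_n-D_n|^2+C^2\dd^2\omega^2$ and Lemma \ref{one}.

Call $n$ \emph{exceptional} if $n\ge N_0$, or if $n$ satisfies the hypothesis of Lemma \ref{escape}. By that lemma there are at most $N/m+m$ exceptional indices. We always have $A_n\ge-2\vv I$. If $n$ is not exceptional and $|Y_n|\le R$, then $|a_n|\le R+1$ for small $\dd$, so $A_n\ge(L+K)I$ by Lemma \ref{field}. Since $|D_n|^2=|\tilde D_n|^2+O(\dd\omega^2)$, it follows that
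\[
|\tilde D_{n+1}|^2\le\exp\Big(2\dd\big(-K+3\vv+(L+K)\mathbf 1_{\{n\text{ exceptional}\}}\big)\Big)|\tilde D_n|^2+C\dd^2\omega^2.
\]
Iterating this inequality gives
\[
|D_N|^2\le\Big[\exp\Big(2N\dd\Big(-K+3\vv+\frac{L+K}m\Big)+2(L+K)m\dd\Big)+C\dd\Big]\omega^2.
\]
By \eqref{epsm} and $N\dd\to1$, the bracket is at most $\e^{-2K'}$ for small $\dd$. This proves (iii).
\end{proof}

\section{Gaussian transport and proof of Proposition \ref{pB}}\label{s4}

We transport $\cN$ to $\nu_x$ with the heat flow map of Kim and Milman \cite{KM}. Fathi, Mikulincer and Shenfeld \cite{FMS} showed that this map is Lipschitz for log-Lipschitz perturbations of $\cN$. Applied directly to $\nu_x$, their bound grows exponentially with $n$. We use decay of correlations to obtain a bound uniform in $n$. We then build the transport backwards in time, block by block, to get the rate in (ii).

An \emph{$(A,\rho)$-system} is a finite sequence of pairs $(F_i,h_i)$, each satisfying \eqref{sys}. No normalisation of $h_i$ is assumed. We define $Y_i$, $H$ and $\nu_x$ as in \eqref{gibbs}, using $(F_i,h_i)$ at step $i$. Put $\beta=A^2/(\rho(1-\rho))$. The term $h_l(Y_l,w_l)$ depends only on $x,w_0,\dots,w_l$, and it is $\beta\rho^{l-i}$-Lipschitz in $w_i$ for $i\le l$. The sum $H$ is $\beta$-Lipschitz in $x$ and in each $w_i$.

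Under $\nu_x$, the conditional law of $w_i$ given $w_0,\dots,w_{i-1}$ is $\mu_{i,Y_i}$, where
\[\mu_{i,y}(\rd w)\propto\e^{-\phi_i(y,w)}\cN(\rd w).\]
Here $\e^{-\phi_i(y,w)}$ is the Gaussian integral of $\exp(-\sum_{l\ge i}h_l)$ over the later variables, with $Y_i=y$ and $w_i=w$. In particular, $\phi_i$ is $\beta$-Lipschitz in each variable.

We use the Gaussian concentration inequality $\cN(\e^{f-\cN(f)})\le\e^{\Lip(f)^2/2}$; see \cite{BGL}. With Jensen's inequality, it shows that the density of $\mu_{i,y}$ has $L^2(\cN)$-norm at most $\e^{\beta^2}$. It also bounds the fourth moment of $f-\cN(f)$. By the Cauchy--Schwarz inequality, there is thus $c_0=c_0(\beta)>0$ such that
\begin{equation}\label{c0}
\|f-\cN(f)\|_{L^2(\mu_{i,y})}\le c_0\Lip(f)\qquad\text{for all Lipschitz }f:\cE\to\R.
\end{equation}

The next lemma combines a bounded distortion estimate with a concave cost. Related arguments appear in \cite{KLS} for transfer operators and in \cite{Eb} for diffusions.

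\begin{lemma}\label{mix}
There are $C$ and $q\in(\rho,1)$, depending only on $A$ and $\rho$, with the following property. Consider an $(A,\rho)$-system, and let $\mathsf f=f(Y_j,w_j)$, where $f$ is $1$-Lipschitz in each variable. Then $x\mapsto\nu_x(\mathsf f)$ is $C$-Lipschitz, and for every $l$,
\[\big\|\nu_x(\mathsf f\mid w_0,\dots,w_l)-\nu_x(\mathsf f)\big\|_{L^2(\nu_x)}\le Cq^{(j-l)^+}.\]
\end{lemma}

\begin{proof}
Let $t=|y-y'|$. The density of $\mu_{i,y'}$ with respect to $\mu_{i,y}$ lies between $\e^{-2\beta t}$ and $\e^{2\beta t}$. By \eqref{c0} and Kantorovich duality,
\[\W_1(\mu_{i,y},\mu_{i,y'})\le c_0\min\{2,\e^{2\beta t}-1\}\le c_1(t\wedge1)\]
for some $c_1=c_1(\beta)>0$. Couple these two measures by keeping their common part on the diagonal and coupling the remainders optimally. By duality this coupling is optimal for $\W_1$. It yields $(w,w')$ with $\mathbb P(w=w')\ge\e^{-2\beta t}$ and $\E|w-w'|\le c_1(t\wedge1)$. Put $t'=|F_i(y,w)-F_i(y',w')|$, so that $t'\le\rho t+A|w-w'|$.

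Define
\[\Lambda=\frac{4\beta}{1-\rho},\qquad t_*=\frac{2Ac_1}{1-\rho},\qquad\eta=\frac{2\beta\e^{-\Lambda t_*}}{Ac_1},\qquad\psi(t)=\eta t+1-\e^{-\Lambda t}.\]
Then $\E\e^{-\Lambda t'}\ge\e^{-2\beta t-\Lambda\rho t}\ge\e^{-\Lambda t}(1+2\beta t)$, and hence
\[\E\psi(t')\le\psi(t)-\eta(1-\rho)t+\eta Ac_1(t\wedge1)-2\beta t\e^{-\Lambda t}.\]
For $t\ge t_*$, the third term on the right is at most $\eta(1-\rho)t/2$. For $t<t_*$, it is at most $2\beta t\e^{-\Lambda t}$. As $\eta t\le\psi(t)\le(\eta+\Lambda)t$, we get
\[\E\psi(t')\le q\psi(t),\qquad q:=1-\frac{\eta(1-\rho)}{2(\eta+\Lambda)}\in(\rho,1).\]

Let $g_j(y)=\int f(y,w)\,\mu_{j,y}(\rd w)$, which is $(1+c_1)$-Lipschitz. For $i<j$ let
\[g_i(y)=\int g_{i+1}(F_i(y,w))\,\mu_{i,y}(\rd w).\]
The contraction of $\psi$ gives $\Lip(g_i)\le Cq^{j-i}$. Since $g_0(x)=\nu_x(\mathsf f)$, the first claim follows.

More generally, $g_i(Y_i)=\nu_x(\mathsf f\mid w_0,\dots,w_{i-1})$ for $i\le j$. By \eqref{c0}, the martingale increment obtained on revealing $w_i$ has $L^2$-norm at most $Cq^{j-i}$ if $i\le j$. It vanishes if $i>j$. Summing over $i\le l$ proves the second claim.
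\end{proof}

The number $q$ may be very close to $1$. The next lemma recovers the rate in \eqref{Qw1}.

\begin{lemma}\label{loglip}
In the setting of Proposition \ref{pB}, let $s_0\in(r,1)$ and $\beta'>0$. There is $C$, depending only on $A,\rho,C_1,r,s_0,\beta'$, such that for all $j\ge0$ and all $\varphi>0$ with $\Lip(\log\varphi)\le\beta'$,
\[\Lip(\log Q^j\varphi)\le Cs_0^j.\]
\end{lemma}

\begin{proof}
Choose $p>1$ with $(s_0/r)^{1-p}\le s_0$. Fix $x$, and normalise $\varphi$ so that $Q^j\varphi(x)=1$. Let $\Lambda(t)=\log Q^j(\varphi^t)(x)$ for $0\le t\le p$. Extend the first $j$ steps of the system by one step with $h_j(y,w)=-t\log\varphi(y)$. This is an $(A\vee p\beta',\rho)$-system, and $\Lambda''(t)$ is the variance of $\log\varphi(Y_j)$ under its measure $\nu_x$. By Lemma \ref{mix}, $0\le\Lambda''\le C$. Since $\Lambda(0)=\Lambda(1)=0$, we obtain $Q^j(\varphi^p)(x)\le C$.

Let $M=(s_0/r)^j$. The function $\varphi\wedge M$ is $\beta'M$-Lipschitz. By \eqref{Qw1}, $Q^j(\varphi\wedge M)$ is $C_1\beta's_0^j$-Lipschitz. For $\chi=(\varphi-M)^+$ we use the formula
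\[Q^j\chi(y)=\int\e^{-H(y,w)}\chi(Y_j(y,w))\,\cN(\rd w),\]
in which $H$ is $\beta$-Lipschitz in $y$ and $Y_j$ is $1$-Lipschitz in $y$. For $|y-x|\le1$, the difference quotients of the integrand are dominated by $C\e^{-H(x,w)}\varphi(Y_j(x,w))$. Fatou's lemma therefore gives
\[
\limsup_{y\to x}\frac{|Q^j\chi(y)-Q^j\chi(x)|}{|y-x|}\le(\beta+\beta')\,Q^j(\varphi\mathbf 1_{\{\varphi\ge M\}})(x)\le CM^{1-p}\le Cs_0^j.
\]
So the local slope of $\log Q^j\varphi$ at $x$ is at most $Cs_0^j$. As $x$ is arbitrary, the lemma follows.
\end{proof}

We use the heat flow map in the unit-time parametrisation of \cite{Dai}. For a Lipschitz function $V$ on a Euclidean space and $\tau\in(0,1]$, put
\[m^V_\tau(y)=\frac{\int g\,\e^{-V(y+\sqrt\tau g)}\cN(\rd g)}{\int\e^{-V(y+\sqrt\tau g)}\cN(\rd g)}
=\sqrt\tau\,\nabla_y\log\int\e^{-V(y+\sqrt\tau g)}\cN(\rd g).\]

\begin{lemma}\label{heat}
To each Lipschitz $V$ such that $m^V_\tau$ is $C_2$-Lipschitz for all $\tau$, one can associate a map $S^V$ sending $\cN$ to the probability measure proportional to $\e^{-V}\cN$, in such a way that for any two such functions $V,V'$,
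\[|S^V(z)-S^{V'}(z')|\le\e^{C_2}\Big(|z-z'|+2\sup_{\tau,y}|m^V_\tau(y)-m^{V'}_\tau(y)|\Big).\]
\end{lemma}

\begin{proof}
Let $v_t(y)=(1-t^2)^{-1/2}m^V_{1-t^2}(ty)$ for $0\le t<1$. This field is smooth and bounded by $\Lip(V)$. Its Lipschitz constant in $y$ is at most $C_2t(1-t^2)^{-1/2}$, which has integral $C_2$ over $[0,1]$. Let $S^V$ be its flow from time $0$ to time $1$. The stated inequality follows from Gronwall's lemma and $\int_0^1(1-t^2)^{-1/2}\rd t<2$.

Let $\Gamma$ have the target law, let $g\sim\cN$ be independent of $\Gamma$, and put $\Gamma_t=t\Gamma+\sqrt{1-t^2}\,g$. Then $\dot\Gamma_t=(\Gamma-t\Gamma_t)/(1-t^2)$. Given $\Gamma_t=y$, the density of $\Gamma$ at $\xi$ is proportional to $\exp(-V(\xi)-|\xi-ty|^2/(2(1-t^2)))$. Hence $\E(\dot\Gamma_t\mid\Gamma_t=y)=v_t(y)$, so the laws of $\Gamma_t$ solve the continuity equation with velocity $v_t$. By uniqueness for Lipschitz velocities, the flow carries the law of $\Gamma_0=g$ to that of $\Gamma_1=\Gamma$.
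\end{proof}

\begin{proof}[Proof of Proposition \ref{pB}]
Fix $s_0\in(r,s)$, and let $n=k\ell$, with integers $k,\ell$ to be chosen. The constants in Steps 1--3 do not depend on $k$ or $\ell$. Write $w=(w^0,\dots,w^{k-1})$, where $w^p\in\cE^\ell$ consists of the coordinates with indices in $I_p=\{p\ell,\dots,(p+1)\ell-1\}$.

Fix $p$, and let $v=(w^{p+1},\dots,w^{k-1})$. Under $\nu_x$, the conditional law of $w^p$ given $v$ is proportional to $\e^{-V}\cN$, where
\[V(w^p)=-\log\int\e^{-H(x,w)}\cN(\rd w^0\cdots\rd w^{p-1})\]
is Lipschitz. Write $m=(m_j)_{j\in I_p}$ for $m^V_\tau(y)$, regarded as a function of $y$, $v$ and $x$.

Modify the system as follows. For $i\in I_p$, replace the argument $w_i$ of $F$ and $h$ by $y_i+\sqrt\tau\,w_i$. For later $i$, freeze it at $v_i$. The result is an $(A,\rho)$-system. If $\nu^*$ denotes its measure with starting point $x$, then $m_j=\nu^*(w_j)$. Below, $e$ and $e'$ are unit vectors of $\cE$. By \eqref{c0}, $\nu^*(|\<e,w_j\>|)\le c_0$.

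\smallskip
\emph{Step 1: dependence on $y$.} Let $i\le j$ belong to $I_p$. The derivative of $\<e,m_j\>$ with respect to $y_i$ in the direction $e'$ is
\[-\sum_{l\ge i}\operatorname{Cov}_{\nu^*}\big(\<e,w_j\>,\dot h_l\big),\]
where $\dot h_l$ is the corresponding derivative of the $l$th term of the modified $H$. A shift of $y_i$ amounts to a shift of $w_i$, so $\dot h_l$ exists almost everywhere, and the formula follows by dominated convergence. The function $\dot h_l$ depends only on $w_0,\dots,w_l$ and is bounded by $\beta\rho^{l-i}$.

By Lemma \ref{mix} and $q>\rho$, the sum is bounded in absolute value by
\[C\sum_{l\ge i}\rho^{l-i}q^{(j-l)^+}\le Cq^{j-i}.\]
Since $m$ is a gradient in $y$, the matrix $\nabla_ym$ is symmetric. Its $(j,i)$ block therefore has norm at most $Cq^{|j-i|}$ for all $i,j\in I_p$. By Schur's test, $m$ is $C_2$-Lipschitz in $y$, with $C_2$ depending only on $A$ and $\rho$.

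\smallskip
\emph{Step 2: dependence on $v$.} Changing $v$ to $v'$ changes $H$ by at most $\omega=\beta\sum_i|v_i-v'_i|$. It thus changes $m_j$ by at most $c_0(\e^{2\omega}-1)$. Subdividing the segment from $v$ to $v'$ improves this to $2c_0\omega$. Hence $m$ changes by at most $C\ell\sum_{p'>p}|w^{p'}-w'^{p'}|$.

\smallskip
\emph{Step 3: dependence on $x$.} Start the modified system at time $p\ell$ from a point $x'$. Let $\varphi(x')$ be the normalising constant of its measure, and let $\bar m(x')$ be the mean of $\<e,w_j\>$ under this measure. Then $\log\varphi$ is $\beta$-Lipschitz and $|\bar m|\le c_0$. By Lemma \ref{mix}, $\bar m$ is $C$-Lipschitz. The first $p\ell$ steps have not been modified, so
\[\<e,m_j\>+2c_0=\frac{Q^{p\ell}\big((\bar m+2c_0)\varphi\big)(x)}{Q^{p\ell}\varphi(x)}\in[c_0,3c_0].\]
Lemma \ref{loglip} applies to both the numerator and the denominator. It shows that $m_j$ is $Cs_0^{p\ell}$-Lipschitz in $x$. Thus $m$ is $C\sqrt\ell\,s_0^{p\ell}$-Lipschitz in $x$.

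\smallskip
\emph{Step 4: conclusion.} Given $x$ and $z=(z^0,\dots,z^{k-1})$, define $w^{k-1},\dots,w^0$, in this order, by $w^p=S^V(z^p)$. Here $V$ is the function above, formed with $x$ and the blocks already defined. Put $S(x,z)=w$. By Lemma \ref{heat}, if $z\sim\cN$, then each block has the correct conditional law given the later ones. This proves (i).

By Lemma \ref{heat} and Steps 1--3, there is $C_3$, independent of $k$ and $\ell$, such that the differences for two inputs satisfy
\begin{equation}\label{back}
|\Delta w^p|\le C_3\ell\Big(|\Delta z^p|+s_0^{p\ell}|\Delta x|+\sum_{p'>p}|\Delta w^{p'}|\Big).
\end{equation}
In particular, $S$ is Lipschitz with a constant depending only on $C_3$, $k$ and $\ell$.

Choose $\ell$ so large that $2C_3\ell s_0^\ell\le1-s_0^\ell$. If $\Delta z=0$, then \eqref{back} and downward induction on $p$ give $|\Delta w^p|\le2C_3\ell s_0^{p\ell}|\Delta x|$. By \eqref{sys} and $\rho\le s_0$,
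\[
|\Delta Y_n|\le\rho^n|\Delta x|+A\sqrt\ell\sum_{p<k}\rho^{(k-1-p)\ell}|\Delta w^p|
\le\big(1+2AC_3k\ell^{3/2}s_0^{-\ell}\big)s_0^n|\Delta x|.
\]
For large $k$ this is at most $s^n|\Delta x|$, which proves (ii).
\end{proof}

\section{Proofs of Theorem \ref{sharp} and of the applications}\label{s5}

\begin{proof}[Proof of Theorem \ref{sharp}]
Here $T(x)=(1-\dd)x+\alpha\dd\sin x$, so
\[|T(x)-T(y)|\le(1-\dd)|x-y|+\alpha\dd\,(|x-y|\wedge2).\]
Lemma \ref{w1} applies with $L=\alpha$, any $D>2\alpha$, and $K=1-2\alpha/D$. This gives both assertions about $\lambda_\star$.

For the lower bound on $c_n$, fix $n\ge1$ and $a\in(0,\pi/2)$. Put $q=T'(a)=1+(\alpha\cos a-1)\dd>0$ and
\[\varrho(h)=\alpha\dd\big(\sin(a+h)-\sin a-h\cos a\big).\]
Then $\varrho(h)=O(h^2)$, and $\varrho(h)\le0$ for $|h|\le a$ because sine is concave on $[0,\pi]$. For $a'\in a+2\pi\mathbb Z$ we have $T(a'+h)=T(a')+qh+\varrho(h)$.

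Given $t>0$, put $a_0=a$ and choose $a_1,\dots,a_n\in a+2\pi\mathbb Z$ successively so that
\[|a_{k+1}-T(a_k)-tq^{-k}|\le\pi,\qquad0\le k<n.\]
Start the scheme at $a+h_0$, and let $h_k=X_{k\dd}-a_k$. The vector $(h_1,\dots,h_n)$ has density
\[
(2\pi\sigma^2\dd)^{-n/2}\exp\Big(-\frac1{2\sigma^2\dd}\sum_{k<n}\big(a_{k+1}-T(a_k)+h_{k+1}-qh_k-\varrho(h_k)\big)^2\Big).
\]
Expanding the squares, this equals $Z_t\exp\big(tJ(h)/(\sigma^2\dd)+O(1)\big)$, where
\[J(h)=qh_0-q^{1-n}h_n+\sum_{k<n}q^{-k}\varrho(h_k).\]
The factor $Z_t$ does not depend on $h_0,\dots,h_n$, and the $O(1)$ is uniform in $t$ and in bounded $h$.

Take $\vv>0$ with $\vv\max_{k\le n}c_k\le a/2$, and consider the boxes
\begin{align*}
E&=\{|h_k|\le a/2\text{ for }1\le k<n,\ \ 0\le h_n\le1\},\\
E'&=\{|h_k|\le a\text{ for }1\le k<n,\ \ -c_n\vv\le h_n\le2\}.
\end{align*}
The assumed coupling shows that the probability of $E$ when $h_0=\vv$ is at most the probability of $E'$ when $h_0=0$. Let $t\to\infty$. By Laplace's principle, the supremum of $J$ over $E$ with $h_0=\vv$ is at most its supremum over $E'$ with $h_0=0$. The former is at least $q\vv+\varrho(\vv)$, and the latter is at most $q^{1-n}c_n\vv$. Dividing by $\vv$ and letting $\vv\to0$ gives $c_n\ge q^n$. Finally let $a\to0$.
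\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $(\xi,\xi')$ be any coupling of $\mu$ and $\nu$, independent of $Z$. Then $\Psi_n(\xi,Z)$ and $\Psi_n(\xi',Z)$ have laws $\mu P^{(\dd)}_{n\dd}$ and $\nu P^{(\dd)}_{n\dd}$. The first claim follows from \eqref{sure}.

For the second claim, interpolate $(\Psi_n(x,Z))_n$ linearly in time, to obtain a field $X^{\dd,x}_t$ with
\[|X^{\dd,x}_t-X^{\dd,y}_t|\le C_0\e^{\lambda\dd}\e^{-\lambda t}|x-y|.\]
The SDE does not explode, by $({\bf A}_4)$. For small $\dd$, until it leaves a fixed ball, the PEM scheme is an EM scheme with a Lipschitz drift. By localisation, $X^{\dd,x}$ therefore converges in law, locally uniformly in time, to the solution started at $x$.

Together with the Lipschitz bound in $x$, this makes the fields tight in $C([0,\infty)\times\R^d;\R^d)$ along any sequence $\dd\to0$. Every limit point has the required properties.
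\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By Theorem \ref{main}(c), the map $z\mapsto(\Psi_j(x,z))_{1\le j\le n}$ depends on finitely many coordinates. Since $\dd\sum_{j\in\mathbb Z}\e^{-2\lambda|j|\dd}\le1+1/\lambda$, part (b) gives
\[\dd\sum_{j=1}^n|\Psi_j(x,z)-\Psi_j(x,z')|^2\le C_*^2\sum_k|z_k-z'_k|^2.\]
The two inequalities follow by pushing forward the Gaussian isoperimetric inequality $\cN(A_t)\ge\Phi(\Phi^{-1}(\cN(A))+t)$ and the Gaussian logarithmic Sobolev inequality $\operatorname{Ent}_{\cN}(f^2)\le2\cN(|\nabla f|^2)$; see \cite{BGL}.
\end{proof}

\end{document}
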